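# Moufang's theorem for any number of generators, and local embeddings of groups into finite loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a subset of a Moufang loop in which any three elements associate. We prove that X generates a group if and only if the associators (a,b,cd) with a,b,c,d ∈ X are trivial, and that these associators always have order dividing 3. Hence, in the absence of 3-torsion, Moufang's theorem holds for any number of generators. Gorshkov, Grishkov and Zavarnitsine had conjectured this for finite p-loops with p ≠ 3. We deduce that the groups locally embeddable into finite Moufang loops are exactly the LEF groups, which solves a problem of Vodička and Zlatoš. We also show that their embedding theorem for IP loops fails once any Bol–Moufang identity other than flexibility is added.

## 1. Introduction

A *Moufang loop* is a loop satisfying (xy)(zx) = (x(yz))x. Associators are defined by (xy)z = (x(yz))·(x,y,z). We write [x,y] = x⁻¹y⁻¹xy and x^y = y⁻¹xy. A subset X is *associative* if (x,y,z) = 1 for all x,y,z ∈ X. A *subgroup* is an associative subloop, and H′ is the commutator subgroup of a group H.

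A group G is *locally embeddable* into a class of loops if, for each finite Y ⊆ G, there is an injection ι of Y into a member of the class with ι(xy) = ι(x)ι(y) whenever x, y, xy ∈ Y. Equivalently, G embeds in an ultraproduct of members of the class. Groups locally embeddable into finite groups are called *LEF*. A finitely presented LEF group is residually finite [VG].

### Previous results

**Associative sets.** Moufang's theorem [M; B, Ch. VII] says that if (x,y,z) = 1 in a Moufang loop, then x, y, z generate a group. In particular, any two elements do.

Must a larger associative set generate a group? For commutative Moufang loops the answer is classically yes, because their inner mappings are automorphisms. In general it is no. Gorshkov, Grishkov and Zavarnitsine [GGZ] constructed a nonassociative Moufang loop of order 3¹⁹ generated by an associative set of four elements. They conjectured that the answer is yes for finite Moufang p-loops with p ≠ 3.

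**Local embeddings.** Not every group is LEF, so one asks how close to groups a class of finite structures can be while still locally containing every group. The following classes are known to suffice:

- finite loops (Glebsky and Gordon);
- finite loops with antiautomorphic inverses (Ziman);
- finite loops with the inverse property x⁻¹(xy) = y = (yx)x⁻¹, called *IP loops* (Vodička and Zlatoš).

See [VZ] for the last result and the history. Vodička and Zlatoš asked which groups are locally embeddable into finite Moufang loops [VZ, Problem 3]. They proposed two possible answers: all groups (Conjecture 1), or the sofic groups (Conjecture 2).

To my knowledge, both this problem and the conjecture of [GGZ] have remained open.

### New results

**Theorem A.** *Let X be an associative subset of a Moufang loop.*

1. *X generates a group if and only if (a,b,cd) = 1 for all a,b,c,d ∈ X.*
2. *For all a,b,c,d ∈ X, the associator (a,b,cd) is central in ⟨a,b,c,d⟩, and (a,b,cd)³ = 1.*

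Thus a Moufang loop is a group as soon as every four of its generators generate a group. By the example of [GGZ], "four" cannot be lowered, and associators of order 3 do occur in (2).

Part (1) also shows that every finitely presented group is finitely presented as a Moufang loop: it is enough to add finitely many associator relations.

**Corollary B.** *An associative subset X of a Moufang loop generates a group in each of the following cases:*

1. *⟨X⟩ has no element of order 3;*
2. *all but at most three elements of X have finite order prime to 3.*

Case (1) proves the conjecture of [GGZ], with no finiteness or nilpotency assumption.

**Theorem C.** *A group is locally embeddable into finite Moufang loops if and only if it is LEF.*

This solves Problem 3 of [VZ]. The Baumslag–Solitar group BS(2,3) is sofic (see [P]), finitely presented and not residually finite. So both conjectures of [VZ] are false, and Moufang loops lack the finite embedding property, which answers their Problem 2. For these negative answers the two-generator case of Moufang's theorem would suffice. The characterization needs Theorem A.

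Finally we consider the other classical weak associative laws. The identities of Bol–Moufang type define fourteen varieties of loops [PV]. The next theorem treats all of them except the flexible loops, defined by x(yx) = (xy)x.

**Theorem D.**

1. *For each of the varieties of groups, extra loops, Moufang loops, C-, LC- and RC-loops, and left, middle and right nuclear square loops, the groups locally embeddable into its finite members are exactly the LEF groups.*
2. *If G is locally embeddable into finite left (or right) Bol loops, then G′ is LEF.*
3. *Every group is locally embeddable into finite loops with the left alternative law x(xy) = (xx)y and the left inverse property. The mirror statement also holds.*
4. *Some finitely presented group is not locally embeddable into finite left alternative IP loops. The same group is not locally embeddable into the finite IP loops of any of the thirteen varieties in (1)–(3).*

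The proof of Theorem A uses triality, in the spirit of Glauberman and Doro (see [H]). It was suggested by the fact that, for a free group F of finite rank, the group {(f,g,h) ∈ F³ : fgh ∈ F′} is finitely presented. This is a phenomenon of Stallings–Bieri type; see [A] for presentations. The proof itself needs only Moufang's theorem and the standard Moufang identities.

## 2. Autotopisms

Let M be a Moufang loop. Put L_x(y) = xy, R_x(y) = yx and P_x(y) = xyx. Maps are composed from right to left.

An *autotopism* is a triple γ = (γ₁,γ₂,γ₃) of permutations of M preserving the set

{(x₁,x₂,x₃) : x₁x₂ = x₃⁻¹}.

We think of γ as acting on three copies of M. Autotopisms form a group, and any two components determine the third. By the inverse property, the displayed set is invariant under cyclic shifts. So every statement below may be shifted cyclically, with indices read modulo 3.

The Moufang identity says that

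τ₁(x) = (P_x, L_x⁻¹, R_x⁻¹), τ₂(x) = (R_x⁻¹, P_x, L_x⁻¹), τ₃(x) = (L_x⁻¹, R_x⁻¹, P_x)

are autotopisms. They satisfy τ_i(x⁻¹) = τ_i(x)⁻¹ and

τ₁(x)τ₂(x)τ₃(x) = 1,  τ₁(xy)⁻¹ = τ₂(x)τ₁(y)⁻¹τ₃(x).  (1)

In the last equation, the second and third components agree by the Moufang identities (xy)(zx) = x(yz)x and x(z(xy)) = (xzx)y.

For Y ⊆ M, let Γ(Y) be the group generated by all τ_i(y) with y ∈ Y. By (1), Γ(Y) = Γ(⟨Y⟩), and any two of the three values of i suffice to generate it.

**Lemma 1.** *Let γ be an autotopism whose first component θ fixes 1, and put k = γ₂(1). Then*

θ(x)(θ(y)k) = θ(xy)k,  (2)

γτ₁(x)γ⁻¹ = τ₁(θ(x)).  (3)

*In particular θP_x = P_{θ(x)}θ, so θ preserves squares and cubes. If θ is the identity and k = 1, then γ = 1.*

Such a θ is called a *pseudo-automorphism* with *companion* k.

*Proof.* Applying γ to (x,1,x⁻¹) and (1,x,x⁻¹) gives

θ(x)k = γ₃(x⁻¹)⁻¹ = γ₂(x).

So γ₂ = R_kθ and γ₃ = Iγ₂I, where I is inversion. This gives the last assertion.

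Applying γ to (x,y,(xy)⁻¹) gives θ(x)γ₂(y) = γ₂(xy). This is (2), and it says that γ₂L_xγ₂⁻¹ = L_{θ(x)}. Since IL_xI = R_x⁻¹, also γ₃R_xγ₃⁻¹ = R_{θ(x)}. So the two sides of (3) agree in two components, and are equal. ∎

**The action on a subgroup.** Let J be a subgroup of M. The group J³ acts on three copies of J, with (h₁,h₂,h₃) acting on the i-th copy by

w ↦ h_{i+1} w h_{i+2}⁻¹.

The entry h_i plays no role on the i-th copy. For x ∈ J, the autotopism τ_i(x) acts on these copies as t_i(x) does, where

t₁(x) = (1,x,x⁻¹), t₂(x) = (x⁻¹,1,x), t₃(x) = (x,x⁻¹,1).

For example, κ(x,y) = τ₂(xy)τ₂(y)⁻¹τ₂(x)⁻¹ acts on the copies of ⟨x,y⟩ as ([y,x],1,1). Hence its first component

R_{x,y} = R_{xy}⁻¹R_yR_x

is a pseudo-automorphism with companion [x,y]. The map L_{x,y} = L_{xy}⁻¹L_xL_y is also a pseudo-automorphism, being the first component of τ₃(xy)τ₃(x)⁻¹τ₃(y)⁻¹. By Moufang's theorem, each of R_{x,y} and L_{x,y} fixes w exactly when {x,y,w} is associative.

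## 3. Proof of Theorem A(1)

The next lemma goes back to Bruck [B, §VII.4]. We include a proof.

**Lemma 2.** *Let {a,b,c,d} be associative. The following are equivalent:*

- *(i) {ab,c,d} is associative;*
- *(ii) {a,b,cd} is associative;*
- *(iii) {a,b,[c,d]} is associative.*

*These conditions are invariant under all permutations of a, b, c, d.*

*Proof.* Put k = [c,d]. Since R_{c,d} fixes a and b, equation (2) gives a(bk) = R_{c,d}(ab)k. So (i) and (iii) are equivalent.

The map L_{a,b} fixes c and d, so it commutes with P_c and P_d. Also P_dP_c(k) = (cd)². If (ii) holds, then L_{a,b} fixes (cd)², and hence fixes k. So (ii) implies (iii), and therefore (i). Exchanging the pairs (a,b) and (c,d) shows that (i) implies (ii).

The conditions are therefore invariant under exchanging c with d, and under exchanging the two pairs. If they hold, then

(a·bc)d = (ab·c)d = ab·cd = a(b·cd) = a(bc·d),

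which gives (i) for (b,c,a,d). These three permutations generate S₄. ∎

Call a quadruple *good* if its entries form an associative set and satisfy the conditions of Lemma 2. By Moufang's theorem, a quadruple from an associative set is good whenever it has a repeated entry.

The fixed points of a pseudo-automorphism need not form a subloop. The following closure property serves as a substitute.

**Lemma 3.** *Let {a,b,c} be associative. A pseudo-automorphism θ that fixes a, b, c, ab, bc and ac also fixes abc.*

*Proof.* Let k be a companion of θ. By (2), the associators (a,b,k), (b,c,k) and (a,c,k) are trivial. So {a,b,c,k} is associative.

By Lemma 1, θ commutes with ω = P_{ab}P_b⁻¹P_a⁻¹. On the group ⟨a,b,c⟩ we have ω(w) = w[a,b]. Hence θ fixes ω(1) = [a,b] and ω(c) = c[a,b]. Now (2), with x = c and y = [a,b], shows that {c,k,[a,b]} is associative.

By Lemma 2, {c,k,ab} is associative. Using (2) once more,

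θ(ab·c)k = (ab)(ck) = (ab·c)k. ∎

*Proof of Theorem A(1).* Necessity is clear. Call a set *good* if all its quadruples are good. We must show that a good set generates a group. Let Y be good and a,b ∈ Y.

The set Y ∪ {a⁻¹} is good. Indeed, for c,d,e ∈ Y, Moufang's theorem shows that {a⁻¹,c,d} and {a⁻¹,c,de} are associative, and Lemma 2 applies.

The set Y ∪ {ab} is associative by Lemma 2. To see that it is good, it suffices to check the quadruples (ab,c,d,e) with c,d,e ∈ Y. Since Y is good, R_{d,e} fixes a, b, c, ab, bc and ac. By Lemma 3 it fixes (ab)c. This is condition (i) for (ab,c,d,e).

By Zorn's lemma, every good set lies in a maximal good set. We have shown that a maximal good set is closed under products and inverses. Being associative, it is a subgroup. ∎

## 4. Proof of Theorem A(2)

Let {a,b,c,d} be associative. We may assume that M = ⟨a,b,c,d⟩. We first show that M is a group modulo its centre Z(M), and then compute.

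### Step 1. Relations involving two generators

Let H be generated by two of a, b, c, d. Consider a word in the τ_i(h), h ∈ H, such that the same word in the t_i(h) is trivial in H³.

For each x ∈ {a,b,c,d}, the subloop ⟨H,x⟩ is a group, so the word acts trivially on its three copies. The first component of the word is therefore a pseudo-automorphism with companion 1 that fixes a, b, c, d. By (2) it is an automorphism, hence the identity. By Lemma 1 the word is trivial.

Thus t_i(h) ↦ τ_i(h) extends to a homomorphism from a subgroup of H³ onto Γ(H). We have

t₁(g)t₁(h)t₁(gh)⁻¹ = (1,1,[g,h]),  t₁(g)⁻¹t₁(h)⁻¹t₁(gh) = (1,[g,h],1),

together with the cyclic shifts of these formulas. So for u ∈ H′ the subgroup contains the triple with u in position i and 1 elsewhere. Write e_i(u) ∈ Γ(H) for its image; H will be clear from the context. Two facts follow.

- **(E1)** For j ≠ i, the element e_i(u) lies in ⟨τ_j(h) : h ∈ H⟩.
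- **(E2)** If J is a subgroup of M containing H, then every Γ(J)-conjugate of e_i(u) commutes with τ_i(x) for all x ∈ J.

The displayed formulas give (E1). For (E2), such a conjugate fixes the i-th copy of J pointwise, so (3) applies.

### Step 2. A commutation property

**Claim.** *If v ∈ ⟨c,d⟩′ and γ ∈ Γ(a,b), then [e_i(v),γ] commutes with τ_i(c) and τ_i(d). The same holds with the pairs (a,b) and (c,d) exchanged.*

By symmetry it suffices to treat i = 1 and τ₁(c). Let C be the centralizer of e₁(v) in Γ(M). By (E2), C contains τ₁(x) for all x ∈ ⟨a,c,d⟩ ∪ ⟨b,c,d⟩. By (E1), it therefore contains

e₂(w) and e₃(w), for w ∈ ⟨a,c⟩′ and for w ∈ ⟨b,c⟩′.  (4)

Let J be the group ⟨a,b,c⟩, and let N be the normal closure in Γ(J) of the elements (4).

We show that N ⊆ C. Fix an element e_j(w) from (4), and let E be the set of its conjugates under ⟨τ₁(a),τ₁(b),τ₁(c)⟩. Then E ⊆ C. By (E2), the elements τ_j(a), τ_j(b), τ_j(c) centralize every member of E. These six τ's generate Γ(J), so E is the whole Γ(J)-conjugacy class of e_j(w). Hence N ⊆ C.

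For x ∈ {a,b} and any l, the commutator [t₁(c),t_l(x)] has the form (1,w,w′) with w,w′ ∈ ⟨x,c⟩′. By Step 1, [τ₁(c),τ_l(x)] ∈ N. Also τ₁(c) commutes with every τ_l(c). So τ₁(c) is central in Γ(J)/N, and

γτ₁(c)γ⁻¹ ∈ τ₁(c)N ⊆ C.

Thus τ₁(c) commutes with both e₁(v)^γ and e₁(v). This proves the Claim.

### Step 3. M/Z(M) is a group

Put u = [a,b], v = [d,c] and

z = [e₂(u), e₁(v)].

With u′ = [b⁻¹,a⁻¹] and v′ = [c⁻¹,d⁻¹], Step 1 gives

e₁(v) = [τ₂(d⁻¹),τ₂(c⁻¹)]·e₃(v′),  e₂(u) = [τ₁(a),τ₁(b)]·e₃(u′).

By (E2), the first of these two commutators commutes with e₂(u), and the second commutes with e₁(v). Therefore

z = [e₂(u),e₁(v)] = [e₂(u),e₃(v′)],

z⁻¹ = [e₁(v),e₂(u)] = [e₁(v),e₃(u′)].

Apply the Claim to these four expressions. The first line shows that z commutes with τ₁(x) and τ₃(x) for x = c,d. The second shows that z commutes with τ₂(x) and τ₃(x) for x = a,b. By (1), z is central in Γ(M).

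The first component z₁ therefore commutes with all L_x and R_x. Put ε = z₁(1). Then z₁(x) = xε = εx and (xy)ε = x(yε) for all x and y. By Moufang's theorem, ε ∈ Z(M).

Since e₁(v) = κ(c,d), its first component is θ = R_{c,d}. The first component ω of e₂(u) satisfies ω(1) = u. Evaluating ωθ = z₁θω at 1 gives

[a,b] = R_{c,d}([a,b])·ε.

So {c,d,[a,b]} becomes associative in M/Z(M). By Lemma 2 and Theorem A(1), M/Z(M) is a group. Hence all associators of M are central.

### Step 4. The order of the associator

We now have R_{x,y}(w) = w·(w,x,y) and L_{x,y}(w) = w·(x,y,w)⁻¹. Put

f = (a,b,cd), g = (ab,c,d), k = [c,d].

Equation (2) for R_{c,d} reads a(bk) = ((ab)k)g, so L_{a,b}(k) = kg. As in Lemma 2, L_{a,b} commutes with P_dP_c, which sends k to (cd)². Hence

(cd)²g = L_{a,b}((cd)²) = (L_{a,b}(cd))² = (cd)²f⁻².

So g = f⁻².

Apply the same computation to the quadruple (d,c,b,a) in the opposite loop, where the associator of x, y, w is (w,y,x)⁻¹. This replaces (f,g) by (g⁻¹,f⁻¹), and gives f = g⁻². Thus f = f⁴, and f³ = 1. ∎

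## 5. Proofs of Corollary B and Theorem C

*Proof of Corollary B.* Case (1) is immediate from Theorem A.

In case (2), take four distinct elements a,b,c,d ∈ X. By Lemma 2 we may assume that a has finite order prime to 3. Write a = a₀³ with a₀ ∈ ⟨a⟩. The set {a₀,b,c,d} is associative. By Theorem A(2), R_{b,cd}(a₀) = a₀f, where f is central in ⟨a₀,b,c,d⟩ and f³ = 1. Since R_{b,cd} preserves cubes, it fixes a. So the quadruple is good, and Theorem A(1) applies. ∎

*Proof of Theorem C.* Finite groups are Moufang loops, so one direction is trivial.

Conversely, let G be locally embeddable into finite Moufang loops, and let Y ⊆ G be finite with 1 ∈ Y. Choose a local embedding ι of the product set Y⁴ into a finite Moufang loop. Then ι(1) = 1, and (ab)(cd) = a(b(cd)) for all a,b,c,d ∈ ι(Y). Taking d = 1 shows that ι(Y) is associative. By Theorem A(1), ι(Y) generates a group. This group is finite, and ι restricts to a local embedding of Y into it. ∎

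## 6. Proof of Theorem D

### Part (1): nuclear squares

Moufang loops are covered by Theorem C. By the inclusions in [PV], each of the other eight varieties has all squares in one of the three nuclei. Each nucleus of a loop is a subgroup.

We may assume that G is finitely generated. Embed G in an ultraproduct of finite loops of the variety, and let N_j be their relevant nuclei. The subgroup G² generated by the squares lies in the ultraproduct of the finite groups N_j. The quotient Q = G/G² is finite. So G embeds in the wreath product G² ≀ Q, which embeds in the ultraproduct of the finite groups N_j ≀ Q. Hence G is LEF. The converse is trivial. ∎

### Part (2): Bol loops

A left Bol loop satisfies L_xL_yL_x = L_{x(yx)} and L_x⁻¹ = L_{x⁻¹}. Define

x∗y = s_x(y) = x(y⁻¹x).

Then L_{x∗y} = L_xL_y⁻¹L_x. It follows that s_x² = 1 and that s_x is an automorphism of the operation ∗.

Let Π ≤ Sym(G) be generated by the s_x with x ∈ G. It contains P_x = s_xs₁, and hence P_{ab}P_b⁻¹P_a⁻¹ = R_{[a,b]}. So G′ embeds in Π, and it suffices to show that Π is LEF.

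Let E ⊆ Π be finite, and represent each element of E by a word in the s_x. Choose a finite X ⊆ G that contains all subscripts used, and on which distinct elements of E differ. Embed a sufficiently large finite part of G into a finite Bol loop M. Then every product of at most two of the chosen words has the same effect on X in M as in G.

Let C be the closure of X in M under ∗. Each s_x with x ∈ X restricts to an automorphism of (C,∗), and such automorphisms are determined by their values on X. So the chosen words define a local embedding of E into the finite group Aut(C,∗). Right Bol loops are handled by passing to opposite loops. ∎

### Part (3): left alternative loops

We use two published results.

- **[RZ, Corollary 4].** Let H be a finitely generated subgroup of a virtually free group. If g is not conjugate into H, then the same is true of their images in some finite quotient.
- **[CH].** A d-regular simple graph on an even number n of vertices, with d ≥ 6n/7, decomposes into perfect matchings.

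Let X ⊆ G be finite with 1 ∈ X = X⁻¹. We may assume that G is countable.

Call a finite set 𝓛 of permutations of a set Ω *admissible* if it contains the identity, is closed under inverses and squares, and distinct members agree at no point. Say that 𝓛 *realizes X* if X ⊆ Ω and, for each x ∈ X, some λ_x ∈ 𝓛 satisfies λ_x(y) = xy whenever y, xy ∈ X.

**A countable realization.** Let U = {x^(2^k) : x ∈ X, k ≥ 0}. Let U₀ be the finite set of its elements of finite order. It acts on Ω₀ = G by left multiplication, giving an admissible set 𝓛₀.

Partition the rest of U into classes U₁,…,U_r, putting u and v together if u^(2^j) = v^(±2^k) for some j,k ≥ 0.

Fix i ≥ 1. Choose z ∈ U_i such that repeated squaring takes each element of X ∩ U_i to z or z⁻¹. Then z commutes with U_i, and U_i is the union of a finite set and {z^(±2^k) : k ≥ 0}. For an integer m ≥ 1, put Z = ⟨z^(2^m)⟩, and let Ω_i be the set of cosets Zg. The permutations Zg ↦ Zug, for u ∈ U_i, form an admissible set 𝓛_i.

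For large m, every g ≠ 1 in XX⁻¹ lies outside Z, and lies in ZU_i only if it lies in U_i. This holds for two reasons. The groups Z decrease to the trivial group as m grows. Moreover, if 0 < |n| < 2^(m−1), then n ≡ ±2^k (mod 2^m) forces n = ±2^k. Fix such an m.

Thus X injects into each Ω_i. Make Ω_i a graph by joining ω to λ(ω) for each nonidentity λ ∈ 𝓛_i. These graphs have finite degree. Distinct x,y ∈ X are adjacent in at most one of them, since adjacency in Ω_i implies yx⁻¹ ∈ U_i.

Replace each Ω_i by countably infinitely many copies of itself, keeping X in the first copy. Now identify the sets Ω₀,…,Ω_r with a single set Ω. First identify their copies of X. Then repeatedly take an unused point of some Ω_i, and identify it with an unused point of each other Ω_j that is adjacent to no used point. Do this in an order that exhausts every Ω_i.

The resulting graphs on Ω are edge-disjoint. So 𝓛 = 𝓛₀ ∪ … ∪ 𝓛_r is admissible and realizes X.

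**A finite realization.** Let A be the group with generators [λ], for λ ∈ 𝓛, and relations [λ]² = [λ²] and [λ]⁻¹ = [λ⁻¹].

This group is virtually free. Indeed, the members of 𝓛 that are periodic under squaring present a free product of finite cyclic groups. The remaining pairs λ^(±1) can be added one at a time, each as a square root of an element of finite order. Each addition is an amalgamation with a finite cyclic group. So A is the fundamental group of a finite tree of finite groups.

The group A acts on Ω. Let H be generated by the elements [λ_{xy}]⁻¹[λ_x][λ_y] with x, y, xy ∈ X. Then H fixes the point 1. For λ ≠ μ in 𝓛, the element [λ]⁻¹[μ] has no fixed point, so it is not conjugate into H. By [RZ], there is a normal subgroup N of finite index such that none of these finitely many elements is conjugate into HN.

The [λ] therefore act on the finite set A/HN as an admissible set. This set realizes X through the injection x ↦ [λ_x]HN.

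**Completion.** Taking disjoint copies, we may assume that 𝓛 realizes X on a set of even size n ≥ 7|𝓛|. The complement of the graph of 𝓛 is regular of degree n − |𝓛|. By [CH] it decomposes into perfect matchings. Add the corresponding involutions to 𝓛.

The enlarged set is admissible, and exactly one of its members takes any given point to any given point. Let L_x be the member taking 1 to x, and define x·y = L_x(y). This is a loop extending the partial multiplication on X. Closure under squares gives L_x² = L_{xx}, and closure under inverses gives the left inverse property. ∎

### Part (4): alternative IP loops

**An obstruction.** Let M be a left alternative IP loop. Inversion is an antiautomorphism, so M is also right alternative.

Call a pair (x,y) *compatible* if x commutes with both y and y⁻¹. For such a pair put p = xy and q = xy⁻¹, so that q⁻¹ = x⁻¹y = yx⁻¹. The alternative laws give

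x²q⁻¹ = p = q⁻¹x²,  y²q = p = qy².

By the inverse property,

pq = x² = qp,  pq⁻¹ = y² = q⁻¹p.

So Φ(x,y) = (xy, xy⁻¹) maps compatible pairs to compatible pairs, and Φ²(x,y) = (x²,y²). Let σ denote squaring. Since Φ commutes with Φ^(2n), every compatible pair satisfies

σⁿ(xy) = σⁿ(x)σⁿ(y) for all n ≥ 0.  (5)

Now suppose that M is finite. Let h(x) be the least n ≥ 0 such that σⁿ(x) is a periodic point of σ. By the definition and by (5),

h(x²) = max(h(x) − 1, 0), and h(xy) ≤ max(h(x), h(y)) for compatible (x,y).  (6)

Suppose that a group G has a finite subset S with the following properties:

- (a) every s ∈ S equals u²v² for some commuting u,v ∈ S;
- (b) two distinct elements of S have the same square.

Suppose that a sufficiently large finite part of G embeds in M, and let h₀ be the maximum of h on S. The pairs (u²,v²) from (a) are compatible in M. So (6) gives h₀ ≤ max(h₀ − 1, 0), and hence h₀ = 0. But σ is injective on its periodic points, which contradicts (b). So G is not locally embeddable into finite alternative IP loops.

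**Construction of G.** Take a finite 3-regular bipartite graph Λ of girth at least 12, such as Tutte's 12-cage. Call its two kinds of vertices *points* and *lines*, and fix a perfect matching.

Let H have a generator s_p for each point p. For each line, with matched neighbour p and other neighbours q and r, impose the relations

[s_q,s_r] = 1,  s_p = s_q²s_r².

We check that each s_p has infinite order. The group H is the direct limit of a simple complex of groups over the cone on Λ. The apex carries the trivial group, each point carries ℤ, and each line carries ℤ². The three point groups at a line are generated by (1,0), (0,1) and (2,2), so they intersect pairwise trivially.

Make each triangle of the cone Euclidean, with angle π/6 at the apex, π/2 at the point and π/3 at the line. The vertex links in the local developments are as follows.

- At the apex, the link is Λ, of girth at least 12.
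- At a point, it is a complete bipartite graph, of girth 4.
- At a line, it is the incidence graph between the elements of ℤ² and the cosets of the three cyclic subgroups. Two distinct cosets share at most one element, so the girth is at least 6.

Every cycle in a link therefore has length at least 2π, and the complex of groups is nonpositively curved. For a nonpositively curved simple complex of groups over a simply connected complex, the local groups embed in the direct limit [BH, Theorem II.12.28]. So each s_p has infinite order.

Fix a point p. Let G be the amalgamated product of two copies of H over ⟨s_p²⟩, and let S consist of the generators of both copies. Then G is finitely presented and (a) holds. The two copies of s_p are distinct and have the same square, so (b) holds.

**The other varieties.** In particular G is not LEF. By part (1), it is not locally embeddable into the finite members of any of the nine varieties listed there. Left and right Bol loops are left and right alternative respectively, and for IP loops the two alternative laws are equivalent. This covers the remaining four varieties. ∎

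## 7. Minimal classes and open questions

Call a class of loops *sufficient* if every group is locally embeddable into its finite members. Problem 1 of [VZ] asks for a minimal sufficient axiomatic class of IP loops. As literally stated, it has a negative answer for a simple reason: a sufficient class stays sufficient when its members with fewer than n elements are removed (consider G × ℤ).

Theorem D gives a more substantial negative statement: **there is no least sufficient variety of loops.** IP loops are sufficient by [VZ], and left alternative loops are sufficient by part (3). Their intersection is not sufficient, by part (4).

This paper does not decide the following questions.

- Are flexible loops, or flexible IP loops, sufficient?
- Is there a least sufficient variety among the varieties of IP loops?
- Must a group that is locally embeddable into finite Bol loops be LEF?
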